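\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathpazo}
\usepackage[margin=1.10in]{geometry}
\usepackage{amsmath,amssymb,mathtools,esint}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\diver}{\operatorname{div}}

\title[An elementary qualitative-to-quantitative argument]{An elementary proof of the qualitative-to-quantitative principle for $p$-harmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 35B65; Secondary 35J92, 35B45}

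\keywords{$p$-Laplacian, uniform gradient estimates, Caccioppoli inequality}

\begin{document}

\begin{abstract}
Sobral, Teixeira, and Urbano proved that if all $p$-harmonic functions, $p>2$, are locally $C^{1,\gamma}$, then they obey a uniform interior $C^{1,\beta}$ estimate for each $\beta<\gamma$. We give a short proof based on Caccioppoli's inequality, Rellich's theorem, and Weyl's lemma. It uses no viscosity solutions and no a priori H\"older estimate for the solution or its gradient. The estimate is obtained directly in terms of the $L^p$ norm, and the same proof applies to the $p$-Laplace system.
\end{abstract}

\maketitle

\section{Introduction and main results}

This note concerns interior gradient estimates for the equation
\[
\diver\bigl(\abs{Du}^{p-2}Du\bigr)=0,\qquad p>2.
\]
Suppose that each solution is known to be locally $C^{1,\gamma}$, with no information on the size of its norm. The main theorem of Sobral, Teixeira, and Urbano \cite[Theorem~1.1]{STU} asserts that a uniform estimate then holds at all smaller exponents. We show that this implication can be proved by elementary energy estimates.

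Uniform $C^{1,\alpha}$ estimates with a small exponent have long been known; see, for instance, \cite{Uhlenbeck,DiBenedetto,Tolksdorf}. In two dimensions, Iwaniec and Manfredi \cite{IM} showed that all solutions are locally $C^{1,\alpha_{\mathrm{IM}}(p)}$, with the sharp exponent
\[
\alpha_{\mathrm{IM}}(p)\coloneqq\frac{p+\sqrt{p^2+12p-12}}{6(p-1)},
\]
but gave no uniform bound. The theorem of \cite{STU} supplies one below this exponent. For $p$ close to $2$, Oh \cite{Oh} has since reached the exponent $\alpha_{\mathrm{IM}}(p)$ itself, in every dimension.

The proof in \cite{STU} builds on a method of Sobral and Teixeira \cite{ST}. It requires the normalized differences between solutions and affine functions to be compact in the uniform norm, whatever the slopes. This is deduced from the equivalence of weak and viscosity solutions \cite{JLM}, the cutting lemma of Imbert and Silvestre \cite{IS}, and the Krylov--Safonov estimate. Two later variants, designed for related statements, use compactness in $C^1$ instead. Manfredi, Sobral, Teixeira, and Urbano \cite{MSTU} combine the classical $C^{1,\alpha}$ estimate with Schauder theory and a stopping argument. Ma, Wang, and Zhu \cite[Sections~4.3--4.5]{MWZ} combine it with the De Giorgi--Nash theorem. Thus each of these arguments starts from a deep uniform H\"older estimate. The proof below needs no such input.

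\subsection{Definitions and main result}

Let $n\ge2$ and $p>2$, write $B_r=B_r(0)\subset\Rn$, and set $A(\xi)\coloneqq\abs\xi^{p-2}\xi$. We say that $u\in W^{1,p}_{\mathrm{loc}}(\Omega)$ is $p$-harmonic in $\Omega$ when $\int_\Omega A(Du)\cdot D\varphi=0$ for all $\varphi\in C_c^\infty(\Omega)$. By density, compactly supported test functions in $W^{1,p}(\Omega)$ are then admissible.

\begin{theorem}\label{thm:main}
Let $0<\beta<\gamma\le1$. Assume that all $p$-harmonic functions in balls of $\Rn$ are locally of class $C^{1,\gamma}$. Then there is $C=C(n,p,\beta)<\infty$ such that
\begin{equation}\label{eq:main}
\norm{Du}_{L^\infty(B_{1/2})}+[Du]_{C^{0,\beta}(B_{1/2})}\le C\norm u_{L^p(B_{3/4})}
\end{equation}
whenever $u$ is $p$-harmonic in $B_1$.
\end{theorem}

This contains \cite[Theorem~1.1]{STU}, where the right-hand side is $C\norm u_{L^\infty(B_{3/4})}$. The planar estimate \cite[Corollary~1.2]{STU} now follows without a separate local boundedness theorem.

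\begin{corollary}\label{cor:planar}
If $n=2$ and $0<\beta<\alpha_{\mathrm{IM}}(p)$, then $\norm u_{C^{1,\beta}(B_{1/2})}\le C(p,\beta)\norm u_{L^p(B_1)}$ for all $p$-harmonic functions $u$ in $B_1$.
\end{corollary}

As in \cite{STU}, the constant is not explicit and the case $\beta=\gamma$ is not covered. We do not consider the results of that paper on the infinity-Laplacian and on nonlocal equations.

\subsection{Contribution and proof strategy}

The simplification comes from the way flatness is measured. For an affine function $\ell$, define
\begin{equation}\label{eq:excess}
E(u,\ell)\coloneqq\int_{B_1}\left(\abs{u-\ell}^2+\frac{\abs{u-\ell}^p}{1+\abs{D\ell}^{p-2}}\right).
\end{equation}
We call $u$ \emph{flat} if it is $p$-harmonic in $B_1$ and $E(u,\ell)\le1$ for some affine $\ell$. For a flat function, Caccioppoli's inequality bounds the same expression with $D(u-\ell)$ in place of $u-\ell$, on $B_{1/2}$ and uniformly in the slope. Rellich's theorem then gives compactness for each of the two terms. The weight matters here: for large slopes, the energy inequality turns an unweighted $L^p$ bound only into a uniform $W^{1,2}$ bound, which in general does not give compactness in $L^p$.

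Using this compactness, we show that every flat function has a flat rescaling
\[
T_ru(x)\coloneqq r^{-1-\beta}u(rx),
\]
with $r$ in a fixed compact subinterval of $(0,1)$. Flatness is a property of $u$ alone and $T_sT_r=T_{sr}$, so this statement can be iterated as it stands, with no shifted equations or affine corrections to track.

The idea of letting the radius depend on the solution is taken from \cite{ST,STU}. The alternative between bounded and unbounded slopes appears in \cite{IS,APR,STU}. Blow-up of an excess with a quadratic term and a $p$-th power term, based on Caccioppoli's inequality, is a classical tool of partial regularity theory; see Evans \cite{Evans} and, for degenerate problems with the weight $\abs{D\ell}^{p-2}$, Duzaar and Mingione \cite{DM}. Our contribution is the observation that this tool, normalized as in \eqref{eq:excess}, replaces all the nonlinear regularity theory in the earlier proofs.

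\subsection{Paper organization}

Section~\ref{sec:energy} contains the energy inequality and Section~\ref{sec:flat} the compactness argument. Theorem~\ref{thm:main} is proved in Section~\ref{sec:iteration}. Section~\ref{sec:planar} treats the planar estimate and systems.

\section{Uniform estimates by the energy method}

In this section, $C$ and $c$ are positive constants that may change from line to line. They depend only on $n$ and $p$, and from Section~\ref{sec:iteration} onward also on $\beta$.

\subsection{The energy inequality}\label{sec:energy}

We use three standard inequalities. For $\zeta,\xi,e\in\Rn$ with $\abs e=1$,
\begin{align}
\bigl(A(\zeta+\xi)-A(\zeta)\bigr)\cdot\xi&\ge c\bigl(\abs\zeta^{p-2}\abs\xi^2+\abs\xi^p\bigr),\label{eq:monotone}\\
\abs{A(\zeta+\xi)-A(\zeta)}&\le C\bigl(\abs\zeta^{p-2}\abs\xi+\abs\xi^{p-1}\bigr),\label{eq:growth}\\
\abs{A(e+\xi)-A(e)-DA(e)\xi}&\le C\bigl(\abs\xi^2+\abs\xi^p\bigr).\label{eq:taylor}
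\end{align}
The first two follow from $\abs z^{p-2}I\le DA(z)\le(p-1)\abs z^{p-2}I$, because $\int_0^1\abs{\zeta+t\xi}^{p-2}\,dt$ is comparable to $\abs\zeta^{p-2}+\abs\xi^{p-2}$. The third is Taylor's formula when $\abs\xi\le1/2$. When $\abs\xi>1/2$, each term on its left-hand side is bounded by $C\abs\xi^p$.

\begin{lemma}[Caccioppoli's inequality]\label{lem:energy}
Let $u$ and $w$ be $p$-harmonic in $B_R$, and put $v=u-w$ and $a=\abs{Dw}^{p-2}$. Then
\[
\int_{B_{R/2}}\bigl(a\abs{Dv}^2+\abs{Dv}^p\bigr)\le C\int_{B_R}\bigl(a\abs{v/R}^2+\abs{v/R}^p\bigr).
\]
\end{lemma}

\begin{proof}
By scaling, take $R=1$. Fix $\eta\in C_c^\infty(B_1)$ with $0\le\eta\le1$ and $\eta=1$ on $B_{1/2}$. Test both equations with $\eta^pv$ and subtract. By \eqref{eq:monotone}, \eqref{eq:growth}, and Young's inequality,
\begin{align*}
\int\eta^p\bigl(a\abs{Dv}^2+\abs{Dv}^p\bigr)
&\le C\int\eta^{p-1}\abs v\bigl(a\abs{Dv}+\abs{Dv}^{p-1}\bigr)\\
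&\le\frac12\int\eta^p\bigl(a\abs{Dv}^2+\abs{Dv}^p\bigr)+C\int_{B_1}\bigl(a\abs v^2+\abs v^p\bigr).
\end{align*}
The first term on the last line is finite and can be absorbed.
\end{proof}

Now let $u$ be flat, with $E(u,\ell)\le1$. We apply the lemma with $R=1$ and $w=\ell$, so that $a=\abs{D\ell}^{p-2}$ is constant and the right-hand side is at most $C(1+a)$. Using $\abs{Dv}^2\le1+\abs{Dv}^p$ and dividing by $1+a$, we obtain
\begin{equation}\label{eq:flat-energy}
\int_{B_{1/2}}\left(\abs{Du-D\ell}^2+\frac{\abs{Du-D\ell}^p}{1+\abs{D\ell}^{p-2}}\right)\le C.
\end{equation}

\subsection{Flatness at a smaller scale}\label{sec:flat}

\begin{lemma}\label{lem:flat}
Under the assumptions of Theorem~\ref{thm:main}, there is $\theta=\theta(n,p,\beta)\in(0,1/4)$ with the following property: if $u$ is flat, then $T_ru$ is flat for some $r\in[\theta,1/4]$.
\end{lemma}

\begin{proof}
Otherwise, for each $j\ge5$, there are a $p$-harmonic $u_j$ in $B_1$ and an affine $\ell_j$ with $E(u_j,\ell_j)\le1$ such that $T_ru_j$ is not flat for any $r\in[1/j,1/4]$. Set
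\[
v_j\coloneqq u_j-\ell_j,\qquad q_j\coloneqq D\ell_j,\qquad\mu_j\coloneqq\bigl(1+\abs{q_j}^{p-2}\bigr)^{-1/p}.
\]
By \eqref{eq:excess} and \eqref{eq:flat-energy}, $v_j$ is bounded in $W^{1,2}(B_{1/2})$ and $\mu_jv_j$ is bounded in $W^{1,p}(B_{1/2})$. Along a subsequence, we therefore have $\mu_j\to\mu\in[0,1]$, $v_j\rightharpoonup h$ in $W^{1,2}(B_{1/2})$, and, by Rellich's theorem,
\begin{equation}\label{eq:convergence}
v_j\to h\quad\text{in }L^2(B_{1/2}),\qquad\mu_jv_j\to\mu h\quad\text{in }L^p(B_{1/2}).
\end{equation}
We may also assume that either $q_j\to q\in\Rn$, or $\abs{q_j}\to\infty$ and $e_j\coloneqq q_j/\abs{q_j}\to e$. We first show that, in both cases, $h$ is $C^{1,\gamma}$ near the origin.

\smallskip
\noindent\emph{Bounded slopes.}
Here $\mu>0$. Hence the $p$-harmonic functions $w_j=v_j+q_j\cdot x$ are bounded in $W^{1,p}(B_{1/2})$ and converge to $h+q\cdot x$ in $L^p(B_{1/2})$. Lemma~\ref{lem:energy} for the pair $w_j,w_k$, together with H\"older's inequality, shows that $(Dw_j)$ is a Cauchy sequence in $L^p(B_{1/4})$. So $h+q\cdot x$ is $p$-harmonic in $B_{1/4}$, and it is locally $C^{1,\gamma}$ by assumption.

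\smallskip
\noindent\emph{Unbounded slopes.}
Put $\varepsilon_j=1/\abs{q_j}$, so that $\varepsilon_j^{p-2}\le2\mu_j^p$ for large $j$. The field
\[
A(e_j+\varepsilon_jDv_j)-A(e_j)=\varepsilon_j^{p-1}A(Du_j)-A(e_j)
\]
is divergence free. Thus, for $\varphi\in C_c^\infty(B_{1/2})$ with $\abs{D\varphi}\le1$, \eqref{eq:taylor} and \eqref{eq:flat-energy} give
\[
\abs{\int DA(e_j)Dv_j\cdot D\varphi}\le C\varepsilon_j\int_{B_{1/2}}\bigl(\abs{Dv_j}^2+\varepsilon_j^{p-2}\abs{Dv_j}^p\bigr)\le C\varepsilon_j\longrightarrow0.
\]
Hence $\diver(DA(e)Dh)=0$ weakly in $B_{1/2}$. The matrix $DA(e)$ is constant, symmetric, and positive definite. So $h$ is harmonic after a linear change of variables, and it is smooth by Weyl's lemma.

\smallskip
\noindent\emph{The contradiction.}
Let $b=Dh(0)$ and $P(x)=h(0)+b\cdot x$. For $0<r\le1/4$, the affine function $T_r(\ell_j+P)$ has slope $r^{-\beta}(q_j+b)$, and
\[
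1+\abs{q_j}^{p-2}\le K\bigl(1+\abs{q_j+b}^{p-2}\bigr)\le K\bigl(1+\lvert r^{-\beta}(q_j+b)\rvert^{p-2}\bigr),
\]
where $K=2^{p-2}(1+\abs b^{p-2})$. Therefore, by \eqref{eq:convergence},
\begin{align*}
\limsup_{j\to\infty}E\bigl(T_ru_j,T_r(\ell_j+P)\bigr)
&\le\lim_{j\to\infty}\int_{B_1}\bigl(\abs{T_r(v_j-P)}^2+K\mu_j^p\abs{T_r(v_j-P)}^p\bigr)\\
&=\int_{B_1}\bigl(\abs{T_r(h-P)}^2+K\mu^p\abs{T_r(h-P)}^p\bigr).
\end{align*}
Since $\sup_{B_1}\abs{T_r(h-P)}=O(r^{\gamma-\beta})$ as $r\to0$, we can fix $r\in(0,1/4]$ for which the last integral is less than $1$. Then, for all large $j$ in the subsequence, the $p$-harmonic function $T_ru_j$ is flat and $r\ge1/j$. This contradicts the choice of $u_j$.
\end{proof}

\subsection{Iteration and the gradient estimate}\label{sec:iteration}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By homogeneity, it suffices to bound the left-hand side of \eqref{eq:main} by $C$ when $\norm u_{L^p(B_{3/4})}\le c$. Fix $x\in B_{1/2}$ and put $w(y)=u(x+y/4)$. If $c=c(n,p)$ is small enough, then $E(w,0)\le1$. Repeated use of Lemma~\ref{lem:flat} gives radii $R_k$, with $R_0=1$ and $\theta R_k\le R_{k+1}\le R_k/4$, such that every $T_{R_k}w$ is flat. Written in terms of $u$, estimate \eqref{eq:flat-energy} provides vectors $b_k$, with $b_0=0$, such that
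\[
\fint_{B_{R_k/8}(x)}\abs{Du-b_k}\le CR_k^\beta.
\]
Each $r\in(0,1/8]$ satisfies $\theta R_k\le8r\le R_k$ for some $k$. Denoting by $m(x,r)$ the mean of $Du$ over $B_r(x)$, we conclude that
\begin{equation}\label{eq:campanato}
\fint_{B_r(x)}\abs{Du-m(x,r)}\le Cr^\beta,\qquad\abs{m(x,1/8)}\le C,
\end{equation}
for all $x\in B_{1/2}$ and $0<r\le1/8$.

This is Campanato's criterion \cite{Campanato} for \eqref{eq:main}; we recall the argument. If $\abs{x-y}\le r/2$, then $B_{r/2}(y)\subset B_r(x)$, and \eqref{eq:campanato} gives
\begin{equation}\label{eq:means}
\abs{m(y,r/2)-m(x,r)}\le Cr^\beta.
\end{equation}
Take $y=x$ and sum over the radii $2^{-i}r$. Since $Du$ is continuous by assumption, this yields $\abs{Du(x)-m(x,r)}\le Cr^\beta$. The choice $r=1/8$ shows that $\abs{Du}\le C$ in $B_{1/2}$. For distinct $x,y\in B_{1/2}$ with $r\coloneqq2\abs{x-y}\le1/8$, we use \eqref{eq:means} once more to get
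\[
\abs{Du(x)-Du(y)}\le\abs{Du(x)-m(x,r)}+Cr^\beta+\abs{m(y,r/2)-Du(y)}\le C\abs{x-y}^\beta.
\]
For $\abs{x-y}>1/16$, the H\"older bound follows from the bound on $\abs{Du}$.
\end{proof}

\subsection{The planar estimate and systems}\label{sec:planar}

\begin{proof}[Proof of Corollary~\ref{cor:planar}]
By the theorem of Iwaniec and Manfredi stated in the introduction, Theorem~\ref{thm:main} applies with $\gamma=\alpha_{\mathrm{IM}}(p)$. It remains to note that $\sup_{B_{1/2}}\abs u\le\fint_{B_{1/2}}\abs u+\norm{Du}_{L^\infty(B_{1/2})}$.
\end{proof}

\begin{remark}[Systems]
No maximum principle was used. Theorem~\ref{thm:main} remains true, with $C$ depending also on $N$, if both its assumption and its conclusion refer to solutions $u\colon B\to\R^N$ of the $p$-Laplace system. One reads $\zeta,\xi,e$ and the slopes as $N\times n$ matrices with the Euclidean inner product. The only other change is that, for unbounded slopes, $h$ solves a linear system with constant coefficients satisfying $DA(e)\xi\cdot\xi\ge\abs\xi^2$. Weak solutions of such a system are smooth, by the usual difference quotient argument.
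\end{remark}

\end{document}
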